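# Optimal well-posedness for discrete coagulation–fragmentation equations in weighted $\ell^1$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Langer proved local well-posedness of the discrete coagulation–fragmentation system when coagulation is controlled by a power $\alpha<1$ of the fragmentation rate and the data lie in an interpolation space of order $\alpha$. We lower this order to $\max\{0,2\alpha-1\}$, reach the endpoint $\alpha=1$, and show that both improvements are optimal. A second theorem exploits cancellation between gain and loss and admits kernels larger by a full power of the cluster size. We also construct non-unique mass-conserving solutions for kernels of at most linear growth and bounded fragmentation rates.

## 1. Setting and earlier results

For $0\le t<T\le\infty$ we consider
$$u_n'=(Gu)_n+K_n(t;u,u),\qquad u(0)=\mathring u\ge0, \tag{1}$$
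where
$$(Gx)_n=-a_nx_n+\sum_{j>n}a_jb_{n,j}x_j,$$
$$2K_n(t;x,y)=\sum_{j<n}k_{n-j,j}(t)x_{n-j}y_j-x_n\sum_jk_{n,j}(t)y_j-y_n\sum_jk_{n,j}(t)x_j .$$
All coefficients are non-negative, $b_{n,j}=0$ for $n\ge j$, and $k_{n,j}=k_{j,n}$ is measurable in $t$. Upper bounds on $k$ are required on each compact subinterval of $[0,T)$, with constants that may depend on the subinterval.

A *weight* is a non-decreasing sequence $w$ with $w_n\ge n$. The space $\ell^1_w$ has norm $\|x\|_w=\sum w_n|x_n|$, and we write $\ell^1_{[p]}$ when $w_n=n^p$. Put $A_n=1+a_n$, and let $X_\sigma$ be the space with norm
$$\|x\|_\sigma=\sum_n w_nA_n^\sigma|x_n|.$$
We write $P_N$ for the projection onto the first $N$ coordinates.

The hypotheses of Kerr and Langer are
$$\sum_{n<j}w_nb_{n,j}\le\kappa w_j, \tag{F}$$
$$w_{n+j}k_{n,j}(t)\le c\,w_nw_j(A_nA_j)^\alpha . \tag{K}$$

**Theorem** ([KL, Theorem 4.11]). *Assume (F), (K) and continuity of each $k_{n,j}$, with either (CI) $\kappa\le1$, $\alpha=0$, or (CII) $\kappa<1$, $0<\alpha<1$. Then each $0\le\mathring u\in X_\alpha$ has a unique maximal non-negative mild solution in $C([0,t_{\max}),X_\alpha)$. Its dependence on $\mathring u$ is locally Lipschitz, and its norm blows up if $t_{\max}<T$. Its mass is non-increasing, respectively constant, if fragmentation has that property.*

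The other closely related results are as follows.

- For $w_n=n^p$ and $k_{n,j}\le c(A_n^\alpha+A_j^\alpha)$ with $\alpha<1$, data in $X_\alpha$ give global solutions [BJS]. See [B] for continuous sizes.
- In related models with diffusion, time-weighted norms admit rougher data, still with $\alpha<1$ [LW, S]. For $\alpha<1$, the exponent $2\alpha-1$ is the one predicted by the abstract theory of critical spaces [PSW].
- Compactness methods give global mass-conserving solutions for $k_{n,j}\le C(n+j)$ [BC, L]. Uniqueness holds for $k_{n,j}\le C(n^\nu+j^\nu)$, $\nu\le1$, under a moment condition of order $1+\nu$ [L].
- Under strong fragmentation, [dC, ELMP] treat kernels that are at most linear in each variable.

## 2. Results

We say that a weight $v$ *has dissipation* $d=(d_j)\ge0$ if
$$a_j\sum_{n<j}v_nb_{n,j}\le(a_j-d_j)v_j\qquad(j\ge1). \tag{2}$$
Thus (F) gives $w$ the dissipation $(1-\kappa)a$.

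The operator $G$ preserves the range of each $P_N$. Under (2), $e^{tG}$ is positive and contractive there. It therefore extends to a positive contraction $C_0$-semigroup $S(t)$ on $\ell^1_v$, which is the semigroup used in [KL]. Put
$$\Gamma_v(x,y)=\sum_{n,j}v_{n+j}k_{n,j}|x_n||y_j|,\qquad\text{so that}\qquad\|K(x,y)\|_v\le\tfrac32\Gamma_v(x,y).$$
A *mild solution in $\ell^1_v$* is a continuous $\ell^1_v$-valued function $u$ such that $\Gamma_v(u,u)$ is locally integrable and
$$u(t)=S(t)\mathring u+\int_0^tS(t-s)K(s;u(s),u(s))\,ds. \tag{3}$$
Section 3 shows that the mass statements of [KL] hold for every non-negative mild solution.

### Critical data and the endpoint

**Theorem A.** *Assume (F) with $\kappa<1$, and let $0\le\beta\le1$. Suppose that*
$$w_{n+j}k_{n,j}(t)\le c\,w_nw_j\,(A_nA_j^\beta+A_n^\beta A_j). \tag{A1}$$
*Suppose also that for each $j$, $t_0\in[0,T)$ and $\varepsilon>0$ there are a constant $C$ and a neighbourhood of $t_0$ on which, for all $n$,*
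$$(w_{n+j}-w_n+w_j)k_{n,j}(t)+w_n|k_{n,j}(t)-k_{n,j}(t_0)|\le w_n(\varepsilon A_n+C). \tag{A2}$$
*Let $0\le\mathring u\in X_\beta$.*

1. *There is a unique maximal mild solution in $X_0$ that belongs to $C([0,t_{\max}),X_\beta)$. It is non-negative.*
2. *If $t_{\max}<T$, then $u(t)$ has no accumulation point in $X_\beta$ as $t\uparrow t_{\max}$. If moreover (K) holds and $2\alpha-1<\beta<1$, then $\|u(t)\|_\beta\to\infty$.*
3. *For $\tau<t_{\max}$, solutions with non-negative data near $\mathring u$ exist on $[0,\tau]$. They depend Lipschitz continuously on the data, from $X_\beta$ to $C([0,\tau],X_\beta)$.*
4. *We have $u\in C((0,t_{\max}),X_1)$. If each $k_{n,j}$ is continuous, then also $u\in C^1((0,t_{\max}),X_0)$, so $u$ is a classical solution.*

*Without (A2), local existence, uniqueness and positivity still hold when $\|\mathring u\|_\beta$ is small.*

Condition (K) implies (A1) whenever $\beta\ge2\alpha-1$, by the arithmetic–geometric mean inequality. If $\alpha<1$, it also implies (A2), since $A_n^\alpha\le\varepsilon A_n+C_\varepsilon$. Hence the choice $\beta=\alpha$ recovers case (CII). Part 4 also removes the Hölder continuity in time that [KL] requires for classical solutions in that case.

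For $\alpha=1$, (K) implies (A2) if $k$ is independent of time and $w_{n+1}/w_n\to1$, because then $(w_{n+j}-w_n+w_j)/w_{n+j}\to0$ as $n\to\infty$. This includes all power weights.

### Larger kernels

Whatever the weight, (K) forces $k_{n,1}\le CA_n^\alpha$. The next theorem removes this restriction.

**Theorem B.** *Let $v\le w$ be weights that both have dissipation $d$, and put $D_n=1+d_n$. Suppose that for some symmetric array $\Lambda_{n,j}\ge0$,*
$$(w_{n+j}-w_n-w_j)k_{n,j}(t)\le w_nw_j\Lambda_{n,j}, \tag{B1}$$
$$(v_{n+j}-v_n+v_j)k_{n,j}(t)\le v_nw_j\Lambda_{n,j}, \tag{B2}$$
$$\Lambda_{n,j}\le C(D_n+D_j),\qquad\sup_n(\Lambda_{n,j}-\varepsilon D_n)<\infty\quad\text{for all }j\text{ and }\varepsilon>0. \tag{B3}$$
*Let $0\le\mathring u\in\ell^1_w$.*

1. *There is a unique maximal non-negative mild solution in $\ell^1_v$ that belongs to $C([0,t_{\max}),\ell^1_w)\cap L^1_{\rm loc}([0,t_{\max}),\ell^1_{wD})$.*
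2. *If $t_{\max}<T$, then $u(t)$ has no accumulation point in $\ell^1_w$ as $t\uparrow t_{\max}$. If moreover $\Lambda_{n,j}\le C(D_n+D_j)^\theta$ with $0\le\theta<1$, then $\|u(t)\|_w\to\infty$.*
3. *For $\tau<t_{\max}$, solutions with non-negative data near $\mathring u$ in $\ell^1_w$ exist on $[0,\tau]$. Uniformly on $[0,\tau]$, their dependence on the data is continuous for $\|\cdot\|_w$ and Lipschitz for $\|\cdot\|_v$.*

The choice $v=w$, $d=0$, $\Lambda=2c$ recovers case (CI). So Theorems A and B together contain the whole main theorem of [KL].

Suppose now that $\sum_{n<j}nb_{n,j}\le j$. Call the fragmentation *effective* if (F) holds with $\kappa<1$ and $w_n=n^p$ for some $p>1$. By monotonicity in $p$ and Hölder's inequality, the same is then true for every $p>1$; compare [BJS].

**Corollary.** *Assume $\sum_{n<j}nb_{n,j}\le j$. Theorem B applies with $w_n=n^p$ and a power weight $v$ in each of the following cases. The bounds on $k_{n,j}$ are imposed for $j\le n$.*

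- **(a)** *$p\ge2$ and $k_{n,j}\le Cnj^{p-1}$.*
- **(b)** *Fragmentation is effective, $p>2$, and $k_{n,j}\le CnA_n^\theta$ with $0\le\theta<1$. Here $t_{\max}=T$.*
- **(c)** *Fragmentation is effective, $A_n\ge a_*n^\gamma$ with $a_*,\gamma>0$, and $k_{n,j}\le Cn^\nu j^\mu$ with $\mu,\nu\ge0$, where*
$$\nu<1+\gamma,\qquad p>\max\{1,1+\nu-\gamma\},\qquad p\ge\mu+\nu-\gamma .$$
*Here $t_{\max}=T$ if $\mu+\nu<1+\gamma$.*

For comparison, (CI) with $w_n=n^p$ requires $k_{n,j}\le Cj^p$. For the exact power laws in (c), [KL] requires $\nu<\gamma$.

### Sharpness

A *componentwise solution* has continuous components, time-integrable series in (1), and satisfies each equation in integrated form. In all three examples below, fragmentation conserves mass and unspecified coefficients are zero.

**Theorem C.**

**(a)** *Let $a_n=n-1$, $b_{n,j}=2/(j-1)$ for $n<j$, and $k_{n,j}\ge\min\{n,j\}^\lambda$ with $\lambda>2$. For every $\varepsilon>0$, the datum $\mathring u_n=\varepsilon n^{-\lambda}\log n$ lies in $\ell^1_{[p]}$ for all $p<\lambda-1$. It has no non-negative mass-conserving componentwise solution on any interval $[0,\tau]$ with $\tau>0$.*

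**(b)** *Let $w_n=4^n$, $a_n=n-1$, $b_{1,j}=j$ for $j\ge2$, and $k_{1,n}=k_{n,1}=n$ for $n\ge2$. Then (F) and (K) hold with $\kappa=\frac12$ and $\alpha=1$, but some $0\le\mathring u\in X_1$ has no local non-negative mild solution in $X_0$.*

**(c)** *Let $0<\nu\le1$. Take $k_{1,n}=k_{n,1}=n^\nu$ for even $n$, $a_n=1$ for odd $n\ge3$, and $b_{1,j}=j$ for $j\ge2$. There is a datum with a continuum of global non-negative mass-conserving solutions, all of which are mild in $\ell^1_{[p]}$ for every $1\le p<1+\nu$.*

In (a), take $w_n=n^2$ and $k_{n,j}=\min\{n,j\}^{2+2\alpha}$ with $\alpha>\frac12$. Then (F) holds with $\kappa=\frac23$, (K) holds, and $\mathring u\in X_\beta$ for all $\beta<2\alpha-1$. By Section 3, this datum has no non-negative mild solution. For the class of coefficients satisfying (K) and (F) with $\kappa<1$, we therefore obtain:

| Range | Data allowed in [KL] | This paper |
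|---|---|---|
| $0<\alpha\le\frac12$ | $X_\alpha$ | $X_0$ |
| $\frac12<\alpha<1$ | $X_\alpha$ | $X_{2\alpha-1}$; no smaller index is possible |
| $\alpha=1$ | not covered | $X_1$, given (A2) or smallness; false with neither |
| $\alpha>1$ | not covered | false even for small data in $X_\alpha$ |

The Corollary also yields exact thresholds. For $k_{n,j}=(nj)^\nu$ with $1<\nu<2$ and the fragmentation in Theorem C(a), local well-posedness in $\ell^1_{[p]}$ holds precisely when $p\ge2\nu-1$.

Finally, for $k_{n,j}\le C(n^\nu+j^\nu)$ with $0<\nu\le1$ and mass-conserving fragmentation, Theorem B applies with $v_n=n$, $w_n=n^{1+\nu}$ and $d=0$. Theorem C(c) shows that this classical moment order $1+\nu$ cannot be lowered. It also shows that (B2) cannot be omitted. I know of no earlier example of this kind; the non-uniqueness example in [N] uses a rapidly growing kernel.

**Methods.** Theorem A uses norms of Chemin–Lerner type [CL], in which the time norm is taken before summing over sizes. It also splits the datum into a regular part and a small part, as in critical-space fluid mechanics [D]. Theorem B builds on the truncation and weighted difference estimates of [BC, L]. The proof of Theorem C(a) follows gelation arguments such as [EMP], and C(b) is in the spirit of the non-existence result in [BCP].

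## 3. A linear inequality

**Lemma 1.** *Let $v$ have dissipation $d$. Let $I=[s,s']$, $x\in\ell^1_v$, $f\in L^1(I,\ell^1_v)$ and*
$$y(t)=S(t-s)x+\int_s^tS(t-\xi)f(\xi)\,d\xi.$$
*Suppose that $f_n=h_n-l_ny_n$, with $h\in L^1(I,\ell^1_v)$ and $l_n$ real and measurable. Let $\varphi(\xi)$ be $|\xi|$ or $\xi^-=\max\{-\xi,0\}$, applied componentwise. Then*
$$\|\varphi(y(t))\|_v+\int_s^t\sum_nd_nv_n\varphi(y_n)\le\|\varphi(x)\|_v+\int_s^t\sum_nv_n\big(\varphi(h_n)-l_n\varphi(y_n)\big). \tag{4}$$

*Proof.* The one-sided directional derivative $\varphi'(\xi;\zeta)$ is sublinear in $\zeta$ and upper semicontinuous in $\xi$. It satisfies $-|\zeta|\le\varphi'(\xi;\zeta)\le\varphi(\zeta)$, and $\varphi'(\xi;c\xi)=c\varphi(\xi)$ for real $c$.

Let $y^N$ correspond to $P_Nx$ and $P_Nf$. It solves a finite system, and $y^N\to y$ in $C(I,\ell^1_v)$. For $n\le N$ and almost every $t$,
$$\frac d{dt}\varphi(y_n^N)\le-a_n\varphi(y^N_n)+\sum_ja_jb_{n,j}\varphi(y_j^N)+\varphi'(y_n^N;f_n).$$
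Multiply by $v_n$, sum, use (2), and integrate. Let $N\to\infty$, using Fatou's lemma on the left and its reverse form, with majorant $v_n|f_n|$, on the right. Finally, $\varphi'(y_n;f_n)\le\varphi(h_n)-l_n\varphi(y_n)$. ∎

We record three consequences.

**Strong solutions.** Suppose (F) holds with $\kappa<1$, and take $v=w$. Applied to $y-y^N$ with $l=0$, (4) gives $y^N\to y$ in $L^1(I,X_1)$. Since $G:X_1\to X_0$ is bounded,
$$y\in L^1(I,X_1),\qquad y(t)=x+\int_s^t(Gy+f)\quad\text{in }X_0.$$
Conversely, these two properties imply the Duhamel formula. Indeed, $P_Ny$ solves the finite system with forcing $P_Nf+P_NG(y-P_Ny)$, which tends to $f$ in $L^1(I,X_0)$. In particular, mild solutions in $X_0$ lie in $L^1_{\rm loc}(X_1)$ and are componentwise solutions.

**Mass.** Let $u\ge0$ be a mild solution. Absolute convergence gives $\sum nK_n(u,u)=0$ almost everywhere. If $\sum_{n<j}nb_{n,j}\le j$, apply (4) with the weight $n$ and $l_n=\sum_jk_{n,j}u_j$. This shows that $\sum nu_n$ is non-increasing. If equality holds for $j\ge2$ and $a_1=0$, then $S(t)$ preserves $\sum nx_n$, and (3) gives conservation of mass.

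**Differences.** For $g\ge0$, write $2K_n(g,E)=h_n-l_nE_n$ with $l_n=\sum_jk_{n,j}g_j$. If $\Gamma_v(g,E)<\infty$, then
$$\sum_nv_n(|h_n|-l_n|E_n|)\le\sum_{n,j}(v_{n+j}-v_n+v_j)k_{n,j}g_j|E_n| . \tag{5}$$

## 4. Proof of Theorem A

Put $\delta=1-\kappa$. Fix $t_0\in[0,T)$ and $R>0$, and let $c$ be the constant in (A1) near $t_0$. Neighbourhoods of $t_0$ are intervals, relatively open in $[0,T)$.

For $I=[s,s']$, $\sigma\in\{\beta,1\}$ and $r=1/(1-\sigma)\in[1,\infty]$, define
$$\|f\|_{\mathcal F_\sigma}=\sum_nw_n\|f_n\|_{L^r(I)},\qquad
\|y\|_{\mathcal E_\sigma}=\sum_nw_n\big(A_n^\sigma\|y_n\|_{C(I)}+A_n\|y_n\|_{L^r(I)}\big).$$
The corresponding Banach spaces satisfy $\mathcal F_\sigma\subset L^1(I,X_0)$ and $\mathcal E_\sigma\subset C(I,X_\sigma)\cap L^r(I,X_1)$. Also $\|Gy\|_{\mathcal F_\sigma}\le2\|y\|_{\mathcal E_\sigma}$.

In each term of (A1), estimate the factor carrying the full power of $A$ in $L^r$ and the other in $L^\infty$. This gives
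$$\|K(y,z)\|_{\mathcal F_\sigma}\le\tfrac32c\big(\|y\|_{\mathcal E_\sigma}\|z\|_{\mathcal E_\beta}+\|y\|_{\mathcal E_\beta}\|z\|_{\mathcal E_\sigma}\big). \tag{6}$$

We linearise at a finitely supported $g\ge0$ with $\|g\|_\beta\le R$, and write $Ly=Gy+2K(t;g,y)$. The essential point is that the next constant does not depend on $g$.

**Lemma 2.** *Let $M=8e(1+cR)/\delta$. For each such $g$ there is a neighbourhood $U$ of $t_0$ with the following property. For every $I\subset U$ there is a linear map $\Phi:\mathcal F_\sigma\to\mathcal E_\sigma$, independent of $\sigma$ and of norm at most $M$, such that $y=\Phi f$ solves $y'=Ly+f$, $y(s)=0$.*

*Proof.* Put
$$\bar k_{n,j}=\sup_Uk_{n,j},\qquad o_{n,j}=\sup_U|k_{n,j}-k_{n,j}(t_0)|.$$
Since $g$ has finite support, (A2) lets us choose $U$ and $C_g$ so that
$$\sum_jg_j\big[(w_{n+j}-w_n+w_j)\bar k_{n,j}+2w_no_{n,j}\big]\le w_n\big(\tfrac\delta2a_n+C_g\big). \tag{7}$$
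Let $l_n(t)=\sum_jk_{n,j}(t)g_j$. After enlarging $C_g$, (A1) gives
$$l_n(t_0)\le c(RA_n+\|g\|_1A_n^\beta)\le2cRa_n+C_g .$$
Here we used Young's inequality if $\beta<1$, and $\|g\|_1\le R$ if $\beta=1$.

Write $(Ly)_m=-(a_m+l_m(t_0))y_m+\sum_nQ_{m,n}(t)y_n$, where
$$Q_{m,n}=a_nb_{m,n}+\mathbf 1_{m>n}k_{n,m-n}g_{m-n}-g_mk_{m,n}+\mathbf 1_{m=n}\big(l_n(t_0)-l_n(t)\big).$$
Set
$$\omega=1+2C_g,\qquad q_n=\omega+a_n+l_n(t_0),\qquad\chi=\frac{\delta}{4+4cR}.$$
Then $A_n\le q_n\le(2+2cR)(\omega+a_n)$. By (F), (7) and $\bar k_{n,j}\le k_{n,j}(t_0)+o_{n,j}$,
$$\begin{aligned}\sum_mw_m\sup_U|Q_{m,n}|&\le w_n\big(\kappa a_n+l_n(t_0)+\tfrac\delta2a_n+C_g\big)\\&\le w_n\big(q_n-\tfrac\delta2(\omega+a_n)\big)\le(1-\chi)q_nw_n .\end{aligned}$$

Define $(Vf)_n(t)=\int_s^te^{-q_n(t-\xi)}f_n(\xi)\,d\xi$. Young's convolution inequality gives
$$q_n\|(Vf)_n\|_{L^r}\le\|f_n\|_{L^r},\qquad q_n^\sigma\|(Vf)_n\|_{C(I)}\le\|f_n\|_{L^r}.$$
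Hence $V:\mathcal F_\sigma\to\mathcal E_\sigma$ has norm at most $2$, and $QV$ has norm at most $1-\chi$ on $\mathcal F_\sigma$. Shrink $U$ so that $|U|\le1/\omega$. Then
$$\Phi f=e^{\omega(\cdot-s)}\,V\sum_{i\ge0}(QV)^i\big(e^{-\omega(\cdot-s)}f\big)$$
solves the equation, and $\|\Phi\|\le2e/\chi=M$. ∎

**Lemma 3.** *There is $\eta=\eta(R,c,\kappa)>0$ such that, for each $g$ as above, some neighbourhood $U$ of $t_0$ has the following property. If $I=[s,s']\subset U$ and $\|x-g\|_\beta\le\eta$, there is a mild solution $u\in\mathcal E_\beta$ with $u(s)=x$. Moreover:*

- *the map $x\mapsto u$ is Lipschitz from $X_\beta$ to $\mathcal E_\beta$;*
- *$u\in\mathcal E_1$ if $x\in X_1$, and $u\ge0$ if $x\ge0$;*
- *any $X_\beta$-continuous mild solution with value $x$ at time $s$ agrees with $u$ on their common interval.*

*Proof.* **Existence.** The equation for $z=u-g$ is
$$z'=Lz+h+K(z,z),\qquad h=Gg+K(t;g,g).$$
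The function $h$ is bounded and has fixed finite support. Put
$$Z_n(t)=e^{-A_n(t-s)}(x_n-g_n),\qquad Y(t)=Z(t)+\int_s^th.$$
Then $\|Z\|_{\mathcal E_\sigma}\le2\|x-g\|_\sigma$ and $\|Y-Z\|_{\mathcal E_\sigma}\le C_g'|I|$. With $AZ=(A_nZ_n)_n$, it suffices by Section 3 to solve
$$z=z^0+\Phi K(z,z),\qquad z^0=Y+\Phi(LY+AZ). \tag{8}$$

Shrink $U$ so that $\|g\|_{\mathcal E_\beta}=\|g\|_\beta+|I|^{1-\beta}\|g\|_1\le2R$. By (6), $L:\mathcal E_\beta\to\mathcal F_\beta$ then has norm at most $2+12cR$. So there is $M_1=M_1(R,c,\kappa)$ such that $x\mapsto z^0$ is $M_1$-Lipschitz and
$$\|z^0\|_{\mathcal E_\beta}\le M_1(\|x-g\|_\beta+C_g'|I|).$$
Set $\rho=1/(12cM)$ and $\eta=\rho/(4M_1)$. Shrink $U$ again so that $\|z^0\|_{\mathcal E_\beta}\le\rho/2$. By (6), the right side of (8) is a $\frac12$-contraction of the closed ball of radius $\rho$ in $\mathcal E_\beta$. This proves existence and Lipschitz dependence.

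If $x\in X_1$, then $z^0\in\mathcal E_1$. By (6), the Picard iterates satisfy
$$\|z^{i+1}\|_{\mathcal E_1}\le\|z^0\|_{\mathcal E_1}+\tfrac14\|z^i\|_{\mathcal E_1}.$$
Fatou's lemma gives $z\in\mathcal E_1$.

**Uniqueness and positivity.** Let $y=|\tilde u-u|$ for another solution $\tilde u$, or let $y=u^-$ when $x\ge0$. In both cases $y\in C(X_\beta)\cap L^1(X_1)$ and $y(s)=0$. Suppose $y\not\equiv0$, and put $s_1=\inf\{t:y(t)\ne0\}$. We claim that
$$\begin{aligned}\|y(t)\|_0+\delta\int_{s_1}^t\sum_na_nw_ny_n\le\int_{s_1}^t\Big[&\sum_{n,j}(w_{n+j}-w_n+w_j)k_{n,j}g_jy_n\\&+3\Gamma_w(z,y)+\tfrac32\Gamma_w(y,y)\Big].\end{aligned} \tag{9}$$

In the first case, $E=\tilde u-u$ has forcing $2K(g,E)+K(2z+E,E)$, so (9) follows from (4) and (5).

In the second case, use (4) with $\varphi(\xi)=\xi^-$ and $l_n=\sum_jk_{n,j}u_j$. The negative part of the gain term is at most $\sum_{j<n}k_{n-j,j}y_{n-j}u_j^+$. The integrand on the right of (4) is therefore at most
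$$\sum_{n,j}k_{n,j}y_n(w_{n+j}u_j^+-w_nu_j)\le\sum_{n,j}k_{n,j}y_n\big((w_{n+j}-w_n)g_j+2w_{n+j}|z_j|\big).$$
This again gives (9).

Put $\mathcal N(t)=\sup_{[s_1,t]}\|y\|_0+\int_{s_1}^t\|y\|_1$. Since $\|y\|_\beta\le\|y\|_0^{1-\beta}\|y\|_1^\beta$, the norm of $y$ in $L^{1/\beta}([s_1,t],X_\beta)$ is at most $\mathcal N(t)$. Hence (A1) and Hölder's inequality give
$$\int_{s_1}^t\Gamma_w(z,y)\le2c\rho\,\mathcal N(t),\qquad\int_{s_1}^t\Gamma_w(y,y)\le2c\,\mathcal N(t)\sup_{[s_1,t]}\|y\|_\beta .$$
Inserting these bounds and (7) into (9), we obtain
$$\tfrac\delta4\mathcal N(t)\le\Big[(C_g+1)(t-s_1)+6c\rho+3c\sup_{[s_1,t]}\|y\|_\beta\Big]\mathcal N(t).$$
Here $6c\rho\le\delta/8$, and the other two terms in the bracket tend to zero as $t\downarrow s_1$. So $\mathcal N(t)=0$ for some $t>s_1$, a contradiction. ∎

**Proof of Theorem A.** Given $t_0$ and $0\le\bar x\in X_\beta$, take $R=\|\bar x\|_\beta+1$. Then choose $g=P_J\bar x$ with $\|\bar x-g\|_\beta\le\eta/2$, which is possible because $\eta$ does not depend on $g$. Lemma 3 now solves the problem for all $(s,x)$ near $(t_0,\bar x)$, up to a common time $s'>t_0$.

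Patching local solutions gives part 1. An accumulation point at $t_{\max}<T$ would allow continuation beyond $t_{\max}$, which proves the first assertion of part 2. For part 3, cover the compact graph $\{(t,u(t)):t\le\tau\}$ by finitely many such neighbourhoods and compose the local Lipschitz maps.

For part 4, let $0<t_0<t_{\max}$. Since $u(s)\in X_1$ for almost every $s$, we can restart at such a time just before $t_0$. Lemma 3 shows that $u$ is $X_1$-continuous near $t_0$. If each $k_{n,j}$ is continuous, (A1) and dominated convergence show that $Gu+K(t;u,u)$ is $X_0$-continuous there.

Now assume (K) with $2\alpha-1<\beta<1$. For each $\varepsilon>0$,
$$(A_nA_j)^\alpha\le\varepsilon(A_nA_j^\beta+A_n^\beta A_j)+C_\varepsilon .$$
So $K:\mathcal E_\beta\times\mathcal E_\beta\to\mathcal F_\beta$ has norm at most $C(\varepsilon+C_\varepsilon|I|^{1-\beta})$, and this norm tends to zero with $|I|$. Take $g=0$ and $t_0=t_{\max}<T$. Then (8) is solvable by contraction for a time that depends only on a bound for $\|x\|_\beta$. If $\liminf_{t\uparrow t_{\max}}\|u(t)\|_\beta<\infty$, this and uniqueness extend $u$ beyond $t_{\max}$. Part 2 follows.

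Finally, (A2) was used only for (7), which is trivial when $g=0$. This proves the small-data assertion. ∎

## 5. Proofs of Theorem B and the Corollary

Work in a compact subinterval of $[0,T)$, and fix $c>0$ and $C_0\ge0$ with
$$\Lambda_{n,j}\le c(D_n+D_j)+C_0.$$
Write $\|y\|=\|y\|_w$ and $[y]=\sum w_nD_n|y_n|$. A subscript $>m$ restricts these sums to $n>m$.

Adding (B2) to its version with $n$ and $j$ exchanged gives the first inequality below. For $j\le n$, the exchanged version gives $k_{n,j}\le w_n\Lambda_{n,j}$, and with (B1) this gives the second:
$$v_{n+j}k_{n,j}\le w_nw_j\Lambda_{n,j},\qquad(w_{n+j}-w_n)k_{n,j}\le2w_nw_j\Lambda_{n,j}\quad(j\le n). \tag{10}$$
The first inequality holds for all $n,j$, so
$$\Gamma_v(y,z)\le C\big(\|y\|[z]+[y]\|z\|\big). \tag{11}$$

Put $\eta=1/100$. Fix $R>0$ and an integer $J\ge0$, and define
$$\mathcal B=\{x\ge0:\|x\|\le R,\ c\|x\|_{>J}\le\eta\},\qquad\Theta_m(y)=\sum_{n>m}\sum_j\Lambda_{n,j}w_nw_jy_ny_j .$$
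Constants $C$ may now depend on $R$ and $J$.

For $y\in2\mathcal B$, (B3) gives $\sum_{j\le J}\Lambda_{n,j}w_jy_j\le\eta D_n+C$. Splitting the sums at $J$, we obtain
$$\sum_j\Lambda_{n,j}w_jy_j\le3\eta D_n+c[y]+C,\qquad\Theta_0(y)\le6\eta[y]+C. \tag{12}$$
Since $k_{n,j}\le w_nw_j\Lambda_{n,j}$, (B3) also gives
$$\sum_{j\le J}w_jy_j\Big(a_j+\sum_nk_{n,j}y_n\Big)\le\eta[y]+C. \tag{13}$$

**Step 1: uniform bounds.** For $x\in\mathcal B$, let $u^N$ solve (1) with kernel $k_{n,j}\mathbf 1_{n+j\le N}$ and $u^N(s)=P_Nx$. This is a finite, locally Lipschitz Carathéodory system. It preserves non-negativity because every loss term in the $n$th equation contains the factor $u_n^N$. For any sequence $\psi$,
$$\frac d{dt}\sum_n\psi_nu^N_n=\sum_ja_ju^N_j\Big(\sum_{n<j}\psi_nb_{n,j}-\psi_j\Big)+\frac12\sum_{n+j\le N}(\psi_{n+j}-\psi_n-\psi_j)k_{n,j}u^N_nu^N_j . \tag{14}$$

While $u^N\in2\mathcal B$, the choice $\psi=w$ and (12) give the first inequality below. Subtracting the first $J$ weighted equations and using (13) gives the second:
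$$\frac d{dt}\|u^N\|+[u^N]\le3\eta[u^N]+C,\qquad\frac d{dt}\|u^N\|_{>J}+[u^N]\le4\eta[u^N]+C.$$
Choose $\tau>0$ with $C\tau<\min\{R,\eta/c\}$. A continuity argument shows that $u^N$ exists on $I=[s,s+\tau]$ and satisfies
$$u^N(t)\in2\mathcal B,\qquad c\int_I[u^N]\le4\eta . \tag{15}$$
We also require $\tau\le\eta$ and $C\tau\le\eta$, with $C$ from (12). The time $\tau$ is independent of $N$, $s$ and $x\in\mathcal B$.

**Step 2: uniform tails.** Let $x$ range over a compact subset of $\mathcal B$. Define
$$\Omega_m=\sup_{N,x}\sup_I\|u^N\|_{>m}+\sup_{N,x}\int_I[u^N]_{>m},\qquad\Omega=\lim_{m\to\infty}\Omega_m<\infty.$$
By (12) and (15),
$$\int_I\Theta_m(u^N)\le5\eta\,\Omega_m. \tag{16}$$

Take $\psi_n=(w_n-w_{2m})_+$. Since $\psi_n/w_n$ is non-decreasing, $\psi$ satisfies (2). For $j\le n$,
$$\psi_{n+j}-\psi_n-\psi_j\le(w_{n+j}-w_n)\mathbf 1_{n>m}.$$
Thus (10) and (14) give
$$\frac d{dt}\sum\psi_nu_n^N+\sum D_n\psi_nu_n^N\le\|u^N\|_{>m}+2\Theta_m(u^N).$$
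Both $\sup_I\sum\psi_nu_n^N$ and $\int_I\sum D_n\psi_nu_n^N$ are therefore at most $\sup_x\|x\|_{>m}+11\eta\Omega_m$. Since $\psi_n\ge w_n/2$ for all large $n$,
$$\Omega\le4\sup_x\|x\|_{>m}+44\eta\,\Omega_m .$$
Letting $m\to\infty$ gives $\Omega\le0.44\,\Omega$. Hence $\Omega=0$.

**Step 3: stability.** Let $u,\tilde u\ge0$ satisfy the bounds (15), and suppose they solve (3) on $I$ with additional forcing terms $f,\tilde f\in L^1(I,\ell^1_v)$. Put $E=u-\tilde u$ and $\bar u=(u+\tilde u)/2$. Then $K(u,u)-K(\tilde u,\tilde u)=2K(\bar u,E)$. By (4), (5), (B2) and (12),
$$\|E(t)\|_v+(1-3\eta)\int_s^t\|E\|_{vD}\le\|E(s)\|_v+\int_s^t\Big((c[\bar u]+C)\|E\|_v+\|f-\tilde f\|_v\Big).$$
All the sums used here are absolutely integrable by (11). Gronwall's inequality yields
$$\sup_I\|E\|_v\le C\Big(\|E(s)\|_v+\int_I\|f-\tilde f\|_v\Big). \tag{17}$$

**Step 4: conclusion.** The function $u^N$ solves the full equation with a forcing term $f^N$ that removes the collisions with $n+j>N$. By (10),
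$$\|f^N\|_v\le3\Theta_{\lfloor N/2\rfloor}(u^N).$$
By (16) and Step 2, $f^N\to0$ in $L^1(I,\ell^1_v)$. So (17) shows that $u^N$ is Cauchy in $C(I,\ell^1_v)$. The uniform tails upgrade this to convergence in $C(I,\ell^1_w)\cap L^1(I,\ell^1_{wD})$. By (11), the limit is a non-negative mild solution.

The limit inherits (15) and the tail bounds. By (17), the solution map on $\mathcal B$ is Lipschitz for $\|\cdot\|_v$. Since the tail bounds are uniform on compact sets of data, it is continuous for $\|\cdot\|_w$.

If two solutions in the stated class agree at time $s$, choose $\mathcal B$ containing their common value. Both satisfy (15) on a short interval, so they agree there by (17). This proves part 1.

Every compact subset of the positive cone of $\ell^1_w$ lies in the relative interior of some $\mathcal B$. Part 3 follows by composing finitely many local solution maps. The first assertion of part 2 follows by continuation.

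If $\Lambda_{n,j}\le C(D_n+D_j)^\theta$ with $\theta<1$, then for any $R$ we may take $c=\eta/R$, $J=0$ and $C_0$ large. The set $\mathcal B$ is then the whole non-negative ball of radius $R$. The existence time thus depends only on the norm, which completes part 2. ∎

**Proof of the Corollary.** Let $v_n=n^q$ with $1\le q\le p$. For $j\le n$,
$$w_{n+j}-w_n-w_j\le Cn^{p-1}j,\qquad v_{n+j}-v_n+v_j\le Cn^{q-1}j,\qquad v_{n+j}-v_j+v_n\le Cn^q .$$
If $k^*_{n,j}$ denotes the assumed bound on $k_{n,j}$, then (B1) and (B2) hold with
$$\Lambda_{n,j}=\Lambda_{j,n}=Ck^*_{n,j}\big(n^{-1}j^{1-p}+n^{q-p}j^{-q}\big)\qquad(j\le n).$$

In (a), take $q=p-1$ and $d=0$. Then $\Lambda$ is bounded.

In (b) and (c) we take $q>1$, so both weights have dissipation $d=\delta a$ for some $\delta>0$, and $D_n$ is comparable to $A_n$. In (b), $q=p-1$ gives $\Lambda_{n,j}\le C(D_n+D_j)^\theta$.

In (c), choose $q\in(1,p]$ with $q+\nu-p<\gamma$. Each term of $\Lambda_{n,j}$ has the form $Cn^\xi j^\zeta$, where $\xi<\gamma$ and $\xi+\zeta=\mu+\nu-p\le\gamma$. This gives (B3). If $\mu+\nu<1+\gamma$, the last inequality is strict. For some $\theta<1$ we then have both $\Lambda_{n,j}\le C(D_n+D_j)^\theta$ and $k_{n,j}\le CnA_n^\theta$ for $j\le n$.

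It remains to prove global existence under these last two bounds. Mass does not increase for the truncated solutions, so (14) and Young's inequality give
$$\frac d{dt}\|u^N\|_w+\delta\sum a_nn^pu_n^N\le C\Big(\sum ju_j^N\Big)\sum A_n^\theta n^pu_n^N\le\delta\sum a_nn^pu^N_n+C'\|u^N\|_w .$$
The constant $C'$ depends on the solution only through a bound on its mass. Pass to the limit on each local existence interval and concatenate. If $t_{\max}<T$, this gives $\|u(t)\|_w\le e^{C't}\|\mathring u\|_w$ on $[0,t_{\max})$, contradicting part 2 of Theorem B. ∎

## 6. Proof of Theorem C

### (a) Non-existence below the critical space

Suppose that $u$ is such a solution, with mass $m$. Fix $N$, and put $\phi_n=\min\{n,N\}$ and
$$Y=\sum_n(n-N)_+u_n=m-\sum_n\phi_nu_n,\qquad Z=\sum_{n\ge N}nu_n\ge Y.$$
The series $\sum\phi_nu_n$ converges uniformly, so $Y$ is continuous.

Test the equation with $\phi^M=P_M\phi$:
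$$\Big[\sum\phi_n^Mu_n\Big]_0^t+\frac12\int_0^t\sum_{n,j}(\phi^M_n+\phi^M_j-\phi^M_{n+j})k_{n,j}u_nu_j=\int_0^t\sum_ja_ju_j\Big(\sum_{n<j}\phi_n^Mb_{n,j}-\phi_j^M\Big).$$
The coefficients in the double sum on the left are non-negative. As $M\to\infty$, they tend to $N$ when $n,j\ge N$. The bracket on the right is bounded by $2N$. Its limit vanishes for $2\le j\le N$ and is at most $N$ for $j>N$. Also $a_1=0$ and $\sum a_ju_j\le m$. Fatou's lemma and dominated convergence give
$$Y(t)\ge Y(0)+N\int_0^t\Big(\frac12\sum_{n,j\ge N}k_{n,j}u_nu_j-Z\Big).$$

Let $m_i=\sum_{2^iN\le n<2^{i+1}N}u_n$ for $i\ge0$. Since $\lambda>2$, the Cauchy–Schwarz inequality gives
$$Z^2\le4\sum_i(2^iN)^{2-\lambda}\sum_i(2^iN)^\lambda m_i^2\le\frac{N^{2-\lambda}}{4c_\lambda}\sum_{n,j\ge N}k_{n,j}u_nu_j$$
for a constant $c_\lambda>0$. Hence
$$Y(t)\ge Y(0)+N\int_0^tZ\,(2c_\lambda N^{\lambda-2}Z-1).$$
Put $W=c_\lambda N^{\lambda-2}Y$. As long as $W\ge1$, we have
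$$W(t)\ge W(0)+N\int_0^tW^2.$$

For our datum, $W(0)\ge c'\varepsilon\log N$ with $c'>0$. Choose $N>1/\tau$ so large that $W(0)>1$. Then $W$ stays above $1$ and must blow up before time $1/N$. This contradicts $Y\le m$. ∎

### (b) Failure at the endpoint for an exponential weight

Conditions (F) and (K) are immediate. Take $\mathring u_1=2$ and $\mathring u_n=4^{-n}n^{-3}$ for $n\ge2$, so that $\mathring u\in X_1$.

A non-negative mild solution would lie in $L^1(0,\tau;X_1)$ and satisfy $u_1\ge1$ on some interval $[0,\tau]$. For $n\ge3$,
$$u_n'=(n-1)u_1u_{n-1}-(nu_1+n-1)u_n.$$
For $N\ge3$, the tail $Y_N=\sum_{n\ge N}4^nu_n$ is absolutely continuous and satisfies
$$Y_N'\ge\sum_{n\ge N}(3u_1-1)n4^nu_n\ge2NY_N .$$
Thus $\|u(\tau)\|_0\ge e^{2N\tau}N^{-3}$ for every $N\ge3$, which is impossible. ∎

### (c) Non-uniqueness

In this proof $n$ ranges over the positive even integers. Let $\mathring u_n=c_n=n^{-2-\nu}\log^2n$, with all odd components zero. Writing $x=u_1$, the system becomes
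$$u_n'=-n^\nu xu_n,\qquad u_{n+1}'=n^\nu xu_n-u_{n+1},\qquad x'=\sum(n+1)u_{n+1}-x\sum n^\nu u_n. \tag{18}$$
The constant function $\mathring u$ is a solution. We construct another.

Define the bounded continuous functions
$$F(y)=\sum nc_n(1-e^{-n^\nu y}),\qquad H(y)=\sum n^\nu c_ne^{-n^\nu y}\qquad(y\ge0).$$
The function $F$ is increasing and concave, with $F(0)=0$. For small $y>0$,
$$F(y)\ge\frac y2\sum_{n^\nu\le1/y}\frac{\log^2n}{n}\ge c'y\log^3(1/y). \tag{19}$$

By Peano's theorem and sublinear growth, the problem
$$P'(y)=F(y)-(1+H(y))\sqrt{2P(y)_+},\qquad P(0)=0$$
has a solution on $[0,\infty)$. We have $P'>0$ wherever $y>0$ and $P\le0$, so $P(y)>0$ for all $y>0$.

Also $P(y)\le yF(y)$, so (19) gives $\sqrt{P}=o(F)$ as $y\downarrow0$. Therefore $P'\ge F/2$ near zero, and concavity gives
$$P(y)\ge\tfrac14yF(y)\ge\tfrac14c'y^2\log^3(1/y).$$
It follows that $t(y)=\int_0^y(2P)^{-1/2}$ is finite. It tends to infinity with $y$, because $P(y)\le y\sup F$.

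Let $y(t)$ be the inverse function, and put $x=y'=\sqrt{2P(y)}$. Then $x(0)=0$, and for $t>0$,
$$x>0,\qquad x'=F(y)-(1+H(y))x. \tag{20}$$
Define
$$u_1=x,\qquad u_n=c_ne^{-n^\nu y},\qquad u_{n+1}(t)=\int_0^te^{-(t-s)}n^\nu x(s)u_n(s)\,ds .$$
The first two equations in (18) hold by construction.

By Tonelli's theorem, $W=\sum(n+1)u_{n+1}$ solves
$$W'+W=(F\circ y)'+xH(y),\qquad W(0)=0,$$
where the right side is locally integrable. By (20), $F(y)-x$ solves the same problem. Hence $W=F(y)-x$. Substituting this into (20) gives the third equation in (18). It also gives conservation of mass:
$$x+W+\sum nu_n=\sum nc_n.$$

Finally, $\int_0^\infty n^\nu xu_n\,dt\le c_n$, so $0\le u_n,u_{n+1}\le c_n$. For the power weight $w$ of any order $1\le p<1+\nu$, it follows that $u$ is continuous in $\ell^1_{[p]}$ and
$$\int_0^\infty\Gamma_w(u,u)\,dt\le2\sum(n+1)^pc_n<\infty.$$
Since $G$ is bounded on $\ell^1_{[p]}$, $u$ is a mild solution there. It is not constant, because $x(t)>0$ for $t>0$. Remaining at $\mathring u$ until an arbitrary time and then following $u$ gives a continuum of solutions. ∎
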